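# Serre's trace bounds from one Casimir inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serre showed that $\operatorname{tr}\operatorname{Ad}(x)\ge-\operatorname{rank}K$ for every element $x$ of a compact Lie group $K$. He also found the extreme values of the trace on each component of the automorphism group of a compact simple Lie algebra, and he asked for a better proof. We give a short proof of these results with no critical point analysis and no machine computation. The idea is to evaluate the Casimir operator of $\operatorname{End}V$ on the identity matrix and compare the result with its largest eigenvalue.

## 1. The theorems

Let $\mathfrak g$ be a compact simple Lie algebra of dimension $d$ and rank $r$. Let $G$ be the corresponding simply connected group, $T$ a maximal torus with Lie algebra $\mathfrak t$, $\Phi$ the root system, and $W$ the Weyl group.

The components of $\operatorname{Aut}\mathfrak g$ are indexed by the cosets $s\in\operatorname{Aut}(\Phi)/W$ [Bo, IX.4.10]. Each $w\in s$ is induced by an automorphism $\dot w$ of $\mathfrak g$ preserving $\mathfrak t$, and the component indexed by $s$ is $C_s=\operatorname{Ad}(G)\,\dot w$. Put
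$$\underline m(s)=\min_{u\in C_s}\operatorname{tr}u,\qquad \overline m(s)=\max_{u\in C_s}\operatorname{tr}u .$$

**Theorem 1 (Serre).**

(a) *If $-1\in s$, then $\underline m(s)=-r$.*

(b) *If $-1\notin s$, then $\underline m(s)$ is as follows.*

| type | order of $s$ | $\underline m(s)$ |
|---|---|---|
| $A_n$, $n\ge2$ | 1 | $-1$ |
| $D_n$, $n\ge4$ | 1 for odd $n$; 2 for even $n$ | $2-n$ |
| $D_4$ | 3 | $-2$ |
| $E_6$ | 1 | $-3$ |

(c) *On the identity component the maximum is $d$. On the other components it is as follows.*

| type | order of $s$ | $\overline m(s)$ |
|---|---|---|
| $A_n$, $n\ge2$ | 2 | $n$ for even $n$; $n+2$ for odd $n$ |
| $D_n$, $n\ge4$ | 2 | $2n^2-5n+2$ |
| $D_4$ | 3 | $7$ |
| $E_6$ | 2 | $26$ |

**Theorem 2 (Serre).** *Let $K$ be a compact Lie group, not necessarily connected, with maximal torus $S$. Then*
$$\min_{x\in K}\operatorname{tr}\operatorname{Ad}(x)=\min_{x\in N_K(S)}\operatorname{tr}\bigl(\operatorname{Ad}(x)|_{\operatorname{Lie}S}\bigr)\ \ge\ -\operatorname{rank}K .$$

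### Previous proofs

Serre announced Theorem 2 and the minima on the identity component in [Se]. He wrote: "The classical groups are easy enough, but $F_4$, $E_6$, $E_7$ and $E_8$ are not (especially $E_6$, which I owe to Alain Connes). I hope there is a better proof." I have not seen Connes's argument.

Dutour Sikirić, Madore, Moustrou and Vallentin [DMMV] treat the identity component in types $A$, $D$ and $E$. For type $E$ they carry out Serre's critical point analysis by computer algebra. They also give a computer-free proof for $E_6$, and sketch computational sum-of-squares proofs for $E_7$ and $E_8$. Metzlaff [Me] revisits $E_8$ using a description of the orbit space by a $120\times120$ matrix.

Garibaldi, Guralnick and Rains [GGR] prove both theorems in full. They treat the four classical families separately. For the exceptional types they give two proofs, one by invariant derivations and one by branching to subgroups. Both find the critical points with Magma. They reduce the other components to the identity component of a subquotient.

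### What is new

The contribution of this note is Lemma 3 and its application. It gives the sharp lower bound on every component, inner or outer, for all the types $A$, $B$, $C$, $D$, $E_6$ and $E_7$ at once. The same lemma settles $E_8$ and $F_4$ in a few lines each. Only $G_2$ is left, and there an elementary one-line identity suffices.

The proof still uses the classification, through the list of minuscule representations, standard root system data and two branching rules. The routine steps are the averaging in §3.1, the maxima in §4 and the reduction in §5. They use ideas found in [GGR] and are proved here in full. Removing a known eigenvector, as at the end of the proof of Lemma 3, is the device behind Hoffman's ratio bound for graphs.

## 2. The inequality

Let $(\ ,\ )$ be a positive multiple of the Killing form of $\mathfrak g_{\mathbb C}$. It is positive definite on $i\mathfrak g$ and invariant under $\operatorname{Aut}\mathfrak g$. We use it to regard weights as vectors in $i\mathfrak t$.

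Fix a system of positive roots, with half-sum $\rho$, and let $w_0\in W$ be the longest element. Each coset $s$ contains a unique element $\sigma$ preserving the positive roots, its *diagram automorphism*.

Let $X_1,\dots,X_d$ be an orthonormal basis of $i\mathfrak g$. The $X_j$ act by self-adjoint operators in every unitary representation. The Casimir element $\Omega=\sum_j X_j^2$ acts on the irreducible representation of highest weight $\nu$ by the scalar $c(\nu)=(\nu,\nu+2\rho)$.

**Lemma 3.** *Let $\pi:G\to U(V)$ be a nontrivial irreducible representation of dimension $N$ and highest weight $\lambda$. Let $q$ be the mean of $|\mu|^2$ over its $N$ weights $\mu$, counted with multiplicity. For a coset $s$, put*
$$m=\frac rq\,\min_{w\in s}\,(\lambda,w\lambda).$$
*Then*
$$\operatorname{tr}u\ge m\qquad\text{for all }u\in C_s. \tag{1}$$
*If $s=W$, then moreover*
$$\operatorname{tr}\operatorname{Ad}(g)\ \ge\ m+(d-m)\,\frac{|\operatorname{tr}\pi(g)|^2}{N^2}\qquad\text{for all }g\in G. \tag{2}$$

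*Proof.* Give $\operatorname{End}V$ the inner product $\langle A,B\rangle=\frac1N\operatorname{tr}(AB^*)$. Since $\mathfrak g$ is simple, there is a constant $\kappa>0$ with $\|\pi(X)\|^2=\kappa|X|^2$ for all $X\in i\mathfrak g$. Summing over an orthonormal basis of $i\mathfrak g$, and then over one of $i\mathfrak t$, gives
$$c(\lambda)=\kappa d,\qquad q=\kappa r .$$
In particular, $\min_{w\in s}(\lambda,w\lambda)=\kappa m$.

Fix $u\in C_s$, and let $\mathfrak g$ act on $\operatorname{End}V$ by
$$X\cdot B=\pi(uX)\,B-B\,\pi(X).$$
This is the unitary representation $(\pi\circ u)\otimes\pi^*$. Since $\pi\circ u\cong\pi\circ\dot\sigma$, the two factors have highest weights $\sigma^{-1}\lambda$ and $-w_0\lambda$. Let $\Lambda$ be their sum.

If $\nu$ is the highest weight of an irreducible constituent, then $\Lambda-\nu$ is a sum of positive roots, so
$$c(\Lambda)-c(\nu)=(\Lambda-\nu,\ \Lambda+\nu+2\rho)\ge0 .$$
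The isometries $\sigma$ and $-w_0$ both fix $\rho$, and $\sigma w_0\in s$. So every eigenvalue of the self-adjoint operator $\Omega$ on $\operatorname{End}V$ is at most
$$c(\Lambda)=2c(\lambda)-2(\lambda,\sigma w_0\lambda)\le 2\kappa\,(d-m).$$

On the other hand, the identity matrix $I$ is a unit vector, and
$$\langle\Omega I,I\rangle=\sum_j\|X_j\cdot I\|^2=\kappa\sum_j|uX_j-X_j|^2=2\kappa\,(d-\operatorname{tr}u).$$
Comparing the last two displays proves (1).

If $u=\operatorname{Ad}(g)$, then $X\cdot\pi(g)=0$ for all $X$. Thus $\pi(g)$ is a unit vector in $\ker\Omega$. Replacing $I$ by its component orthogonal to $\pi(g)$ does not change $\langle\Omega I,I\rangle$. That component has squared norm $1-|\operatorname{tr}\pi(g)|^2/N^2$, so
$$d-\operatorname{tr}u\le(d-m)\Bigl(1-\frac{|\operatorname{tr}\pi(g)|^2}{N^2}\Bigr).$$
This is (2). ∎

## 3. The minima

### 3.1. Upper bounds

Let $w\in s$. The automorphism $\dot w$ permutes the root spaces $\mathfrak g_\alpha\subset\mathfrak g_{\mathbb C}$. When $w\alpha=\alpha$, it acts on $\mathfrak g_\alpha$ by a scalar $\varepsilon_\alpha$ of modulus 1. Therefore
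$$\operatorname{tr}(\dot w\operatorname{Ad}t)=\operatorname{tr}w+\sum_{w\alpha=\alpha}\varepsilon_\alpha\, e^{\alpha}(t)\qquad(t\in T), \tag{3}$$
where $\operatorname{tr}w$ is the trace on $\mathfrak t$. Each character $e^\alpha$ has mean zero on $T$, so
$$\underline m(s)\le\operatorname{tr}w\qquad\text{for every }w\in s. \tag{4}$$
It remains to find, in each coset $s$, an element $w$ such that $\operatorname{tr}u\ge\operatorname{tr}w$ on $C_s$. When $-1\in s$, we take $w=-1$.

### 3.2. All types except $E_8$, $F_4$ and $G_2$

Each of these types has a *minuscule* representation, that is, a nontrivial irreducible representation whose weights form one $W$-orbit [Bo, VIII.7.3]. Take $\pi$ to be:

- the standard representation in types $A$ and $C$;
- the spin representation in type $B$, and a half-spin representation in type $D$;
- a representation of dimension 27 for $E_6$, and of dimension 56 for $E_7$.

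Then $q=|\lambda|^2$. By (1) and the Cauchy–Schwarz inequality,
$$\operatorname{tr}u\ \ge\ m=r\,\min_{w\in s}\frac{(\lambda,w\lambda)}{|\lambda|^2}\ \ge\ -r\qquad(u\in C_s). \tag{5}$$
This proves Theorem 1(a) for these types.

For part (b) we compute $m$. The cosets not containing $-1$ are those listed in Theorem 1(b) [Bo, Plates I–IX]. In type $D_4$ we have $\operatorname{Aut}(\Phi)/W\cong S_3$. Cosets of equal order are therefore conjugate, and it suffices to treat one of each order.

All the types in (b) are simply laced. Normalize so that $|\alpha|^2=2$ for all roots. The weights $w\lambda$, for $w\in s$, are congruent modulo the root lattice. So the numbers $(\lambda,w\lambda)$ are congruent modulo $\mathbb Z$, and each is at least $-|\lambda|^2$. Hence $w\in s$ attains the minimum in (5) as soon as
$$|\lambda|^2+(\lambda,w\lambda)<1. \tag{6}$$

Choose $w$ as follows, in the usual coordinates.

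- For $A_n$, we have $\lambda=e_1-\frac1{n+1}\sum_j e_j$. Take an $(n+1)$-cycle.
- For $D_n$, we have $\lambda=(\frac12,\dots,\frac12)$. Take $w=\operatorname{diag}(1,-1,\dots,-1)$, which lies in $W$ exactly when $n$ is odd.
- For $D_4$ with $s$ of order 3, identify $\mathbb R^4$ with the quaternions. Then $\Phi$ is the set of Hurwitz integers of norm 2. Let $w$ be left multiplication by the unit $(-1+i+j+k)/2$. It has order 3 and is not a signed permutation, so its coset has order 3.
- For $E_6$, take a subsystem $A_2\times A_2\times A_2$. Let $w\in W$ rotate each of its three planes by $2\pi/3$.

In the last two cases $w+w^{-1}=-1$, so $(\lambda,w\lambda)=-|\lambda|^2/2$ and $\operatorname{tr}w=-r/2$. We obtain:

| case | $(\lambda,\lambda)$ | $(\lambda,w\lambda)$ | $\operatorname{tr}w$ |
|---|---|---|---|
| $A_n$ | $n/(n+1)$ | $-1/(n+1)$ | $-1$ |
| $D_n$ | $n/4$ | $(2-n)/4$ | $2-n$ |
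| $D_4$, order 3 | $1$ | $-1/2$ | $-2$ |
| $E_6$ | $4/3$ | $-2/3$ | $-3$ |

In every row (6) holds, and $m=r(\lambda,w\lambda)/|\lambda|^2=\operatorname{tr}w$. By (4) and (5), this proves Theorem 1(b).

### 3.3. The types $E_8$, $F_4$ and $G_2$

Here $\operatorname{Aut}(\Phi)=W$, so every automorphism is inner and $-1\in W$. Let $g\in G$ and put $\chi=\operatorname{tr}\operatorname{Ad}(g)$, a real number. We must show that $\chi\ge-r$.

**Type $E_8$.** Apply (2) with $\pi=\operatorname{Ad}$. This representation has $d-r$ weights of length $|\lambda|$ and $r$ zero weights. Thus
$$q=\frac{d-r}{d}\,|\lambda|^2,\qquad m=-\frac{rd}{d-r},\qquad d-m=\frac{d^2}{d-r}.$$
Inequality (2) becomes $(d-r)\chi\ge\chi^2-rd$, that is,
$$(d-\chi)(\chi+r)\ge0 .$$
Hence $\chi\ge-r$. (This argument works in every simply laced type.)

**Type $F_4$.** We use the standard inclusion $F_4\subset E_6$ [Ad]. The algebra $\mathfrak f_4$ is the fixed algebra of an involution $\theta$ of $\mathfrak e_6$. The $(-1)$-eigenspace of $\theta$ is the real 26-dimensional representation $U$ of $F_4$. The 27-dimensional representation of $E_6$ restricts to $U_{\mathbb C}\oplus\mathbb C$.

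Put $\psi=\operatorname{tr}(g|_U)$. On $\mathfrak e_6$, the automorphism $\theta\operatorname{Ad}(g)$ has trace $\chi-\psi$, and $\operatorname{Ad}(g)$ has trace $\chi+\psi$. Apply (5) to the first. Apply (2) to the second, with $d=78$, $N=27$ and $m=-3$. This gives
$$\chi-\psi\ge-6,\qquad \chi+\psi\ge-3+\tfrac19(\psi+1)^2 .$$
Adding the first inequality to three times the second, we get
$$4\chi\ \ge\ -15-2\psi+\tfrac13(\psi+1)^2\ =\ -16+\tfrac13(\psi-2)^2 .$$
Hence $\chi\ge-4$.

**Type $G_2$.** The long roots give a subgroup $SU(3)$ containing $T$, so we may assume $g\in SU(3)$. The six short roots are the weights of $\mathbb C^3$ and its dual. With $z=\operatorname{tr}(g|_{\mathbb C^3})$, we have
$$\chi=(|z|^2-1)+z+\bar z=|z+1|^2-2\ \ge\ -2 .$$

This completes the proof of Theorem 1(a). In every coset we have found a $w$ giving equality in (4), so we have also proved
$$\underline m(s)=\min_{w\in s}\operatorname{tr}w . \tag{7}$$

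## 4. The maxima

We use the classical conjugacy theorem for disconnected compact groups [dS, p. 57]: *every element of $C_s$ is conjugate under $\operatorname{Ad}G$ to an element of $\dot\sigma\operatorname{Ad}T$.* Let $\Phi^\sigma$ be the set of roots fixed by $\sigma$. Then (3) gives
$$\overline m(s)\le\operatorname{tr}\sigma+\#\Phi^\sigma .$$

This bound is attained. The set $\Phi^\sigma$ is the intersection of $\Phi$ with a subspace, so it is a root system. Choose a base $\Delta$ of it. Since $\Delta$ is linearly independent, there is $t\in T$ with $\varepsilon_\beta e^\beta(t)=1$ for all $\beta\in\Delta$. Then $\dot\sigma\operatorname{Ad}t$ is the identity on each $\mathfrak g_\beta$ and on its complex conjugate $\mathfrak g_{-\beta}$. It is therefore the identity on the subalgebra they generate, which contains $\mathfrak g_\alpha$ for every $\alpha\in\Phi^\sigma$. Hence
$$\overline m(s)=\operatorname{tr}\sigma+\#\Phi^\sigma .$$

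For $\sigma=1$ this is $d$. In general $\operatorname{tr}\sigma$ is the number of fixed nodes of the Dynkin diagram, and we have:

| case | $\operatorname{tr}\sigma$ | $\Phi^\sigma$ | $\#\Phi^\sigma$ |
|---|---|---|---|
| $A_n$, $n$ even | $0$ | $e_j-e_{n+2-j}$ with $2j\ne n+2$ | $n$ |
| $A_n$, $n$ odd | $1$ | $e_j-e_{n+2-j}$ | $n+1$ |
| $D_n$, order 2 | $n-2$ | $\pm e_j\pm e_k$ with $j<k<n$ | $2(n-1)(n-2)$ |
| $D_4$, order 3 | $1$ | long roots of the folded system $G_2$ | $6$ |
| $E_6$ | $2$ | long roots of the folded system $F_4$ | $24$ |

Adding the second and fourth columns gives Theorem 1(c). ∎

## 5. Proof of Theorem 2

Write $\operatorname{Lie}K=\mathfrak z\oplus\bigoplus_j\mathfrak g_j$, where $\mathfrak z$ is the centre and the $\mathfrak g_j$ are the simple ideals. Correspondingly, $\operatorname{Lie}S=\mathfrak z\oplus\bigoplus_j\mathfrak t_j$.

By conjugacy of maximal tori, each component of $K$ has the form $xK^\circ$ with $x\in N_K(S)$. All its elements act in the same way on $\mathfrak z$ and induce the same permutation of the $\mathfrak g_j$. The ideals that are moved contribute nothing to either trace in the theorem.

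Let $J$ index the ideals that are preserved. For $j\in J$, let $C_{s_j}$ be the component of $\operatorname{Aut}\mathfrak g_j$ containing $\operatorname{Ad}(x)|_{\mathfrak g_j}$.

As $y$ runs over $xK^\circ$, the restrictions $\operatorname{Ad}(y)|_{\mathfrak g_j}$, $j\in J$, run independently over the $C_{s_j}$. As $y$ runs over $xK^\circ\cap N_K(S)$, the restrictions $\operatorname{Ad}(y)|_{\mathfrak t_j}$ run independently over the cosets $s_j$. By (7), both minima over this component equal
$$\operatorname{tr}\bigl(\operatorname{Ad}(x)|_{\mathfrak z}\bigr)+\sum_{j\in J}\underline m(s_j).$$
Minimizing over the components gives the equality in the theorem. The inequality holds because an orthogonal transformation of $\operatorname{Lie}S$ has trace at least $-\dim S$. ∎

## 6. The highest short root representation

Serre's companion bound, also proved in [GGR], is an immediate consequence.

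**Corollary 4.** *The character of the irreducible representation whose highest weight is the highest short root has the following minimum:*

- *$1-2n$ for $B_n$;*
- *$1-n$ for $C_n$ with $n$ odd, and $-1-n$ for $C_n$ with $n$ even;*
- *$-6$ for $F_4$;*
- *$-2$ for $G_2$.*

*Proof.* The nonzero weights are the short roots, each with multiplicity one. For $B_n$, $C_n$, $F_4$, $G_2$ they form a root system $\Psi$ of rank $r$ and of type $A_1^n$, $D_n$, $D_4$, $A_2$ respectively. Here $D_2=A_1^2$ and $D_3=A_3$. The zero weight has multiplicity $k=1$, $n-1$, $2$, $1$ respectively.

As a function on $\mathfrak t$, the character is therefore $k-r$ plus the adjoint character of type $\Psi$. Apply Theorem 1 to each simple factor of $\Psi$. ∎
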